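\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Single face shortest vertex-disjoint paths via one interval recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the min-sum $k$ vertex-disjoint paths problem, we must join $s_i$ to $t_i$ for $i=1,\ldots,k$ by vertex-disjoint paths that are together as short as possible. Borradaile, Nayyeri and Zafarani solve the problem in $O(kn^5)$ time when the graph is undirected and planar and the terminals lie on one face in the order $s_1,t_1,\ldots,s_k,t_k$.

We give a simpler proof of their theorem. Writing the $k$ shortest paths one after another yields a sequence of vertices with no pattern $u\cdots v\cdots u\cdots v$. The problem reduces to finding a cheapest subsequence that repeats no vertex, and one recurrence over intervals finds it. The resulting algorithm is deterministic and takes $O(n^3)$ time.
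\end{abstract}

\section{Introduction}

Let $(s_1,t_1),\ldots,(s_k,t_k)$ be pairs of terminals in a graph with edge lengths. A \emph{feasible solution} is a set of vertex-disjoint paths $Q_1,\ldots,Q_k$ in which $Q_i$ joins $s_i$ to $t_i$, and the \emph{$k$-min-sum problem} asks for a feasible solution of least total length. When $k$ is part of the input, even feasibility is NP-hard to decide in planar graphs~\cite{MP93}. For fixed $k$ in undirected graphs, feasibility can be decided in polynomial time~\cite{RS95}, and a recent preprint of Zhao and Xiao does the same for the $k$-min-sum problem, with an exponent of $2^{O(k^2)}$~\cite{ZX26}.

Faster algorithms are known for planar graphs whose terminals lie on few faces. Colin de Verdi\`ere and Schrijver handle any number of pairs if one face holds the sources and a second face holds the sinks, and they raise the case of a single face~\cite{CS11}. For that case, in undirected graphs, Kobayashi and Sommer treat $k\le 3$~\cite{KS10}, and Datta, Iyer, Kulkarni and Mukherjee treat polynomially bounded lengths in $4^kn^{O(1)}$ time~\cite{DIKM18}. Borradaile, Nayyeri and Zafarani obtain a bound that is polynomial in both $k$ and $n$, namely $O(kn^5)$, when the order around the face is $s_1,t_1,\ldots,s_k,t_k$~\cite{BNZ15}. We know of no other proof of their theorem. We give a short one, which also improves the bound:

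\begin{theorem}\label{thm:main}
Let $G$ be an undirected plane graph with $n$ vertices and non-negative edge lengths, and let $s_1,t_1,\ldots,s_k,t_k$ appear in this counter-clockwise order on its outer face. A deterministic algorithm solves the $k$-min-sum problem in $G$, or reports that it is infeasible, in $O(n^3)$ time.
\end{theorem}

We start from the same point as Borradaile et al.: the shortest $s_i$-to-$t_i$ path cuts off a region that contains the $i$th optimal path. Lemmas~\ref{lem:inside} and~\ref{lem:order} are versions of their first two lemmas, proved here from scratch. Joining subpaths by means of an acyclic graph is also their idea. They go on to study the borders between regions. They distinguish two types of subpaths, route pairs of subpaths along a border by minimum-cost flow, run a dynamic program over a tree of borders, and treat separately the vertices that lie in three or more regions. We need none of these steps. Instead we concatenate the shortest paths into one sequence and observe that its repetitions never interleave (Lemma~\ref{lem:abab}).

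What remains is a form of the problem of finding a path that avoids well-parenthesized forbidden pairs, which Kolman and Pangr\'ac showed to be tractable~\cite{KP09}. Our recurrence and its cubic evaluation adapt Kov\'a\v{c}'s dynamic program for that problem~\cite{Kov13} from forbidden pairs to groups of any size. Our contribution is the reduction to this problem. Apart from Dijkstra's algorithm and two standard facts about curves in a disk, the proof is self-contained.

\paragraph{Definitions and assumptions}
As in~\cite{BNZ15}, the terminals are distinct. Unlike~\cite{BNZ15}, we do not require shortest paths to be unique, so no perturbation is needed. Lengths are added and compared in constant time. We take $G$ to be simple, so that it has $O(n)$ edges, and connected, since components can be solved separately. Finally, we attach a new leaf to each terminal by an edge of length zero in the outer face, and make that leaf the terminal. This at most doubles $n$ and does not change the problem. Now $G$ can be drawn in a closed disk $\Delta$ so that it meets the circle $\partial\Delta$ exactly in the terminals, in their given order.

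\section{Preliminaries}

\paragraph{Walks and paths.}
A walk may repeat vertices, but a path may not. If $x$ and $y$ are vertices of a path $P$, in either order, then $P[x,y]$ is the subpath between them. Since $G$ is undirected and lengths are non-negative, if $P$ is a shortest path then $P[x,y]$ is a shortest path both from $x$ to $y$ and from $y$ to $x$. We identify each subgraph with its drawing.

\paragraph{Planarity.}
We use two standard consequences of the Jordan--Sch\"onflies theorem (see~\cite[Chapter~2]{MT01}).
\begin{enumerate}
\item[(J1)] Let $P$ be a simple curve in $\Delta$ that meets $\partial\Delta$ exactly in its two ends. Then $\Delta\setminus P$ has two components, the \emph{sides} of $P$. Each side is open in $\Delta$ and contains one of the two arcs of $\partial\Delta\setminus P$. The closure of a side is its union with $P$, and is a closed disk bounded by $P$ and that arc.
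\item[(J2)] Two curves in a closed disk must meet if their four ends are distinct and alternate around the boundary.
\end{enumerate}
Let $C_i$ be the open arc of $\partial\Delta$ that runs counter-clockwise from $s_i$ to $t_i$. The arcs $C_i$ are disjoint and contain no terminals. Because the terminals are leaves, (J1) applies to every $s_i$-to-$t_i$ path $P$. We write $U(P)$ for the side of $P$ that contains $C_i$. Note that $U(P)$ contains no terminal, so a connected set that contains a terminal and misses $P$ also misses $U(P)$.

\section{Structural properties}

We first choose a shortest $s_i$-to-$t_i$ path $P_i$ for each $i$. We write $U_i=U(P_i)$, and call the closed disk $R_i=U_i\cup P_i$ the \emph{region} of $P_i$. The first lemma is the familiar fact that these paths can be chosen not to cross~\cite{TSN96}.

\begin{lemma}\label{lem:regions}
In $O(kn\log n)$ time we can find shortest paths $P_1,\ldots,P_k$ and their regions so that $R_i\cap R_j=P_i\cap P_j$ whenever $i\ne j$.
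\end{lemma}
\begin{proof}
Let $G_1=G$. For $i=1,\ldots,k$, let $P_i$ be a shortest $s_i$-to-$t_i$ path in $G_i$, and obtain $G_{i+1}$ from $G_i$ by deleting the vertices and edges that meet $U_i$. Each round takes one run of Dijkstra's algorithm and one graph search, which starts with the edges leaving $P_i$ on the side of $C_i$ and stops at $P_i$.

The deletions do not change distances between terminals. To see this, take a path in $G_i$ between two terminals. If it meets $P_i$, first at $x$ and last at $y$, replace its part between $x$ and $y$ by $P_i[x,y]$. The result is no longer, and it misses $U_i$, because each of its pieces off $P_i$ contains a terminal. By induction, every $P_i$ exists and is a shortest path in $G$.

Now let $i<j$. The set $U_i$ is connected and misses $P_j$, so it lies in one side of $P_j$. That side is not $U_j$, since $U_i$ contains $C_i$. Hence $U_i$ misses $R_j$. Since $U_j$ is open and misses $U_i$, it also misses the closure $R_i$ of $U_i$. So a point of $R_i\cap R_j$ lies on both $P_i$ and $P_j$.
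\end{proof}

We fix these paths for the rest of the paper. The next two lemmas describe how an optimal solution lies relative to them.

\begin{lemma}\label{lem:inside}
If a feasible solution exists, then some optimal solution has $Q_i\subseteq R_i$ for every $i$.
\end{lemma}
\begin{proof}
Choose an optimal solution that minimizes $\sum_i|E(Q_i)\setminus E(P_i)|$. We claim that $P_i$ misses $U(Q_i)$. Otherwise, as both ends of $P_i$ are on $Q_i$, there is a subpath $P_i[x,y]$ whose ends are on $Q_i$ and whose other points are in $U(Q_i)$. Replace $Q_i[x,y]$ by $P_i[x,y]$. Every other path $Q_j$ contains a terminal and misses $Q_i$, so it misses $U(Q_i)$, and the new solution is feasible. It is also no longer, as $P_i[x,y]$ is a shortest path. But $Q_i[x,y]$ differs from $P_i[x,y]$, so it has an edge outside $P_i$. The sum has therefore decreased, a contradiction.

Thus the connected set $U(Q_i)$ misses $P_i$ and contains $C_i$, which gives $U(Q_i)\subseteq U_i$. Taking closures, $Q_i\subseteq R_i$.
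\end{proof}

\begin{lemma}\label{lem:order}
An $s_i$-to-$t_i$ path $Q\subseteq R_i$ visits its common vertices with $P_i$ in the same order as $P_i$ does.
\end{lemma}
\begin{proof}
Suppose that $u$ comes before $v$ on $P_i$ but after $v$ on $Q$. Then $s_i,u,v,t_i$ are distinct and lie in this order on the boundary of the disk $R_i$. The paths $Q[s_i,v]$ and $Q[u,t_i]$ are disjoint, contrary to (J2).
\end{proof}

List the vertices of $P_1$ from $s_1$ to $t_1$, then those of $P_2$ from $s_2$ to $t_2$, and so on, and call the whole list $w_1,\ldots,w_N$. We say that \emph{position} $p$ \emph{holds} the vertex $w_p$, and that the positions coming from $P_i$ form \emph{block} $i$. A vertex is listed once for each path that contains it. For example, three paths might give
\[
s_1,\,x,\,y,\,z,\,t_1,\qquad s_2,\,z,\,y,\,x,\,t_2,\qquad s_3,\,x,\,t_3 .
\]
The following lemma is the key to the algorithm. It says that the list is a Davenport--Schinzel sequence of order two; the bound on $N$ is the classical one for such sequences~\cite{DS65}.

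\begin{lemma}\label{lem:abab}
There are no positions $p<q<p'<q'$ with $w_p=w_{p'}\ne w_q=w_{q'}$. Moreover, $N\le 2n$.
\end{lemma}
\begin{proof}
Each terminal is listed only once, so we may ignore the positions that hold terminals. Using a homeomorphism, view $R_i$ as a half-disk with diameter $P_i$ and circular arc $C_i$. For each remaining position $p$ in block $i$, let $\sigma_p$ be the segment perpendicular to the diameter that joins $w_p$ to $C_i$. The ends of all these curves on $\partial\Delta$ are distinct, and they appear counter-clockwise in the order of their positions. Curves from one block are disjoint. By Lemma~\ref{lem:regions}, curves $\sigma_p$ and $\sigma_q$ from different blocks meet only if $w_p=w_q$. So four positions as in the statement would give disjoint curves $\sigma_p\cup\sigma_{p'}$ and $\sigma_q\cup\sigma_{q'}$ whose ends alternate around $\partial\Delta$, contrary to (J2).

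For the bound on $N$, note that consecutive positions hold different vertices. If $p$ is not the first position holding $w_p$, then $p-1$ is the last position holding $w_{p-1}$, or else the pattern just excluded would occur. Each vertex has only one first and one last position, so $N\le 2n$.
\end{proof}

\section{Reduction to a single path}

We define a directed acyclic graph $H$ on the positions $1,\ldots,N$, with two kinds of arcs.
\begin{itemize}
\item Let $p<q$ be in block $i$. If $R_i$ contains a $w_p$-to-$w_q$ path with no internal vertex on $P_i$, then $(p,q)$ is an arc, and its cost $c(p,q)$ is the length of a shortest such path.
\item For each $i<k$, an arc of cost zero goes from the last position of block $i$ to the first position of block $i+1$.
\end{itemize}
We set $c(p,q)=\infty$ for all other pairs. One run of Dijkstra's algorithm from $w_p$ in $R_i$, which never continues past another vertex of $P_i$, gives all arcs of the first kind that leave $p$. So $H$ can be built in $O(n^2\log n)$ time.

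Call a directed path in $H$ \emph{rainbow} if its positions hold distinct vertices of $G$.

\begin{lemma}\label{lem:reduction}
The length of an optimal solution equals the least cost of a rainbow path from $1$ to $N$, where a minimum over the empty set is $\infty$. A cheapest rainbow path can be turned into an optimal solution in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Take an optimal solution as in Lemma~\ref{lem:inside}. In each block $i$, select the positions whose vertices lie on $Q_i$; these include the first and last positions of the block. The selected positions hold distinct vertices, since the paths $Q_i$ are disjoint. If $p<q$ are consecutive selected positions in block $i$, then by Lemma~\ref{lem:order} the path $Q_i[w_p,w_q]$ has no internal vertex on $P_i$, and so its length is at least $c(p,q)$. Hence the selected positions form a rainbow path from $1$ to $N$ whose cost is at most the optimal length.

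Conversely, a rainbow path from $1$ to $N$ must use every arc of the second kind. Replacing its arcs in block $i$ by the paths that define them gives an $s_i$-to-$t_i$ walk $W_i\subseteq R_i$. Each vertex of $W_i$ on $P_i$ is held by a position of block $i$ that the rainbow path visits. A vertex common to $W_i$ and $W_j$, with $i\ne j$, would lie in $R_i\cap R_j=P_i\cap P_j$, and would therefore be held by visited positions in two different blocks. This is impossible for a rainbow path. So the walks are pairwise disjoint, and erasing their cycles leaves a feasible solution whose length is at most the cost of the rainbow path. The walks consist of $O(n)$ paths of $O(n)$ edges each, which gives the time bound.
\end{proof}

\section{A cubic time algorithm}

It remains to find a cheapest rainbow path, which we do by dynamic programming over intervals of positions.

\paragraph{Dynamic programming table}
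For $p\le q$, let $D[p,q]$ be the least cost of a rainbow path from $p$ to $q$, and let $m(p,q)$ be the last position among $p,\ldots,q$ that holds $w_p$. The base case is $D[p,p]=0$. Every other entry is given by the next lemma.

\begin{lemma}\label{lem:recurrence}
Let $p<q$ and $m=m(p,q)$. Then
\begin{equation}\label{eq:main}
D[p,q]=\min_{p\le a\le m<b\le q}\bigl(D[p,a]+c(a,b)+D[b,q]\bigr).
\end{equation}
\end{lemma}
\begin{proof}
If $m=q$, then $w_p=w_q$ and both sides are $\infty$. Suppose that $m<q$. No vertex is held both by a position $r$ with $p\le r\le m$ and by a position $r'$ with $m<r'\le q$. For the vertex $w_p$, this holds by the choice of $m$. For any other vertex, the positions $p<r<m<r'$ would contradict Lemma~\ref{lem:abab}.

A path from $p$ to $q$ has exactly one arc $(a,b)$ with $a\le m<b$. By what we just showed, its part from $p$ to $a$ and its part from $b$ to $q$ hold no common vertex. So the path is rainbow if and only if both parts are, and the two parts can be optimized independently.
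\end{proof}

Both table entries on the right of~\eqref{eq:main} belong to shorter intervals. The recurrence as written therefore fills the table in $O(n^4)$ time, which already proves the theorem of Borradaile et al.

\paragraph{Saving a factor of $n$}
For $p<b$ with $w_p\ne w_b$, define
\[
J[p,b]=\min_{p\le a\le m(p,b)}\bigl(D[p,a]+c(a,b)\bigr).
\]
Every $b$ in~\eqref{eq:main} satisfies $w_b\ne w_p$ and $m(p,b)=m(p,q)$, so
\[
D[p,q]=\min_{m(p,q)<b\le q}\bigl(J[p,b]+D[b,q]\bigr).
\]
We process the pairs $p<q$ by increasing $q-p$. For each pair we compute $m(p,q)$, then $J[p,q]$ if it is defined, and then $D[p,q]$. Each of these takes $O(N)$ time and uses only entries that are already known.

\paragraph{Overall running time}
Finding the regions and building $H$ takes $O(n^2\log n)$ time, and filling the tables takes $O(N^3)=O(n^3)$ time by Lemma~\ref{lem:abab}. If $D[1,N]=\infty$, then by Lemma~\ref{lem:reduction} the instance is infeasible. Otherwise we trace back the minimizing choices to get a cheapest rainbow path from $1$ to $N$, and the same lemma turns it into an optimal solution. This proves Theorem~\ref{thm:main}. \qed

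\end{document}
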